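# Small subgraph counts determine dense random graphs and block models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how large the subgraphs must be whose counts characterise a dense random graph, or the block model from which it is drawn. Let a graph on $n$ vertices have independent edges, with arbitrary probabilities bounded away from $0$ and $1$. With high probability it is determined by its counts of subgraphs with at most $(2+o(1))\log n/\log\log n$ edges, and the constant $2$ is sharp. In terms of vertices the threshold has order $\sqrt{\log n}$, which settles the order of magnitude in the problem of reconstructing almost all graphs from their $k$-vertex subgraphs. For almost every stochastic block model with $q$ blocks, $(2+o(1))\sqrt{\log_2 q}$ vertices are necessary and sufficient to identify the parameters, and $O(\sqrt{\log q})$ vertices force the model among all graphons. The earlier bounds known to us are linear in $q$.

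## 1 Introduction

Subgraph densities are the coordinates of the dense graph limit theory of Lovász and Szegedy (2006). Building on Janson and Nowicki (1991), Kaur and Röllin (2021) showed that their fluctuations are generated by *centred* subgraph counts, which are jointly Gaussian in the limit. These counts form a hierarchy: a graph with $k$ vertices and $D$ edges contributes at scale $n^{-k/2}$, through a polynomial of degree $D$. Later work, such as Bhattacharya, Chatterjee and Janson (2023) and Sah, Sawhney and Zhu (2024), describes any fixed part of the hierarchy in great detail.

Two questions concern the hierarchy as a whole. How far must one go before nothing about the random graph is left undetermined? And which counts decide whether a network fits a given graphon? Kaur and Röllin raise the second question and link it to forcibility. Bangachev and Bresler (2025) study a testing version of it for the constant graphon.

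The first question is the average case of the problem of reconstructing a graph from its $k$-vertex subgraphs, which goes back to Kelly (1957); see Kostochka and West (2021) for a survey. Müller (1976) proved that $k=(1/2+o(1))n$ suffices for almost all graphs; see also Spinoza and West (2019). The best bound we know of is $3\log_2 n$, due to Farhadian (2020).

The second question has mostly been studied for block models with $q$ blocks. Lovász and Sós (2008) showed that finitely many densities force such a model. Grzesik, Král' and Pikhurko (2024) showed that graphs on $4q^2-q$ vertices suffice, and that $2q+1$ suffice if the blocks have distinct degrees. In statistics, generic identifiability was proved by Allman, Matias and Rhodes (2011), and from $2q$ vertices by Celisse, Daudin and Pierre (2012); see also Bickel, Chen and Levina (2011).

Our contribution is to answer both questions, for typical graphs and typical block models. In each case, the number of subgraphs needed is essentially the number of unknowns.

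### 1.1 The basic mechanism — an example

Consider a block model with positive weights $a_u$, connection probabilities $P_{uv}$ and distinct degrees $d_u=\sum_v a_vP_{uv}$. Stars and double stars have densities
$$
\sum_u a_ud_u^r\qquad\text{and}\qquad \sum_{u,v}a_ua_v\,d_u^r\,P_{uv}\,d_v^{r'} .
$$
The first determine the pairs $(a_u,d_u)$. The second then determine $P$, because the vectors $(d_u^r)_u$, $0\le r<q$, span $\mathbb R^q$.

Here each additional leaf yields just one new vector. But there are about $2^{k^2/2}$ rooted graphs on $k$ vertices, and each of them yields a vector. If these are in general position, then $k\approx\sqrt{2\log_2q}$ is enough. Our first task is to prove this, even when $P$ is the adjacency matrix of a random graph.

### 1.2 Preliminaries on dense graph limit theory

Graphs are finite and simple. A graphon is a symmetric measurable function $\kappa:[0,1]^2\to[0,1]$, and $t_F(\kappa)$ is the homomorphism density of $F$. The law of the sampled graph $\mathbb G(k,\kappa)$ and the densities of graphs with at most $k$ vertices determine each other.

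Let $\Theta_q$ be the set of pairs $\theta=(a,P)$, where $a$ is a probability vector on $[q]$ and $P$ is a symmetric matrix with entries in $[0,1]$. The corresponding graphon has densities
$$
t_F(\theta)=\sum_{x\in[q]^{V(F)}}\ \prod_{i\in V(F)}a_{x_i}\prod_{ii'\in E(F)}P_{x_ix_{i'}}. \tag{1.1}
$$
A graph on $[n]$ is the case $q=n$, $a_u=1/n$, with $P$ its adjacency matrix.

A family of graphs *identifies* $\theta$ if every $\theta'\in\Theta_q$ with the same densities on the family is a relabelling of $\theta$. It *forces* $\theta$ if every graphon with the same densities on the family equals $P_{uv}$ almost everywhere on $A_u\times A_v$, for some partition of $[0,1]$ into sets $A_u$ of measure $a_u$.

For a rooted graph $F$, let $t^\bullet_F$ be the density of $F$ as a function of the position of the root. Let $F\cdot F'$ be obtained by identifying the two roots, and let $F^+$ be obtained by adding a new root adjacent only to the old one. If $T$ is the integral operator of the graphon, then
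$$
t^\bullet_{F\cdot F'}=t^\bullet_F\,t^\bullet_{F'},\qquad t^\bullet_{F^+}=Tt^\bullet_F,\qquad \langle t^\bullet_F,t^\bullet_{F'}\rangle=t_{F\cdot F'} . \tag{1.2}
$$

For a graph $G$ on $[n]$, let $N_F(G)$ be the number of copies of $F$, and let $N_F^\bullet(v)$ be the number of rooted copies at $v$. By Möbius inversion, counts and densities are linear combinations of each other, with coefficients depending on $G$ only through $n$. Only quotients of $F$ occur in these combinations, and they have no more vertices and no more edges than $F$; see Lovász (2012, Section 5.2.3).

Expanding a product of centred edge indicators $Y_{uv}-p$ shows in the same way that, up to any given number of vertices or edges, centred and ordinary counts carry the same information.

### 1.3 A simple (and naive) counting bound

There are at most
$$
(2eD)^D\qquad\text{and}\qquad 2^{k^2/2} \tag{1.3}
$$
graphs without isolated vertices and with at most $D$ edges, and graphs (rooted or not) with at most $k\ge2$ vertices, respectively. A dense random graph contains of order $n^2$ bits, while the count of a small subgraph contains $n^{o(1)}$ bits. One therefore needs $D\ge(2-o(1))\log n/\log\log n$ and $k\ge(2-o(1))\sqrt{\log_2n}$. The same holds for block models, which have about $q^2/2$ parameters.

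### 1.4 Summary of main findings

The naive bound turns out to be essentially correct. The table gives the leading constants, with $q$ in place of $n$ for block models.

| Problem | Edges, in units of $\log n/\log\log n$ | Vertices, in units of $\sqrt{\log_2 n}$ |
|---|---|---|
| Determining a random graph | $2$ | between $2$ and $2\sqrt2$ |
| Forcing a generic block model | $2$ | between $2$ and $2\sqrt2$ |
| Identifying a generic block model | $2$ | $2$ |

If rooted counts are given at every vertex, as in Maugis (2020), the constant for vertices is exactly $\sqrt2$.

The proofs have three new ingredients. First, rooted counts of very small graphs span $\mathbb R^n$, and they do so even modulo $2$. Second, the Jacobian of the densities has full rank almost as soon as there are enough of them. Third, two additional vertices turn local identifiability into global identifiability.

### 1.5 Statistical applications

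A single family of $q^{2+o(1)}$ small graphs characterises almost every model with $q$ blocks, against all graphon alternatives. This is essentially the least possible number of moments. Moreover, when data come as many small independent networks, networks of size $(2+o(1))\sqrt{\log_2q}$ already identify the model. These statements concern exact values, and we make no claim about numerical stability or sample complexity.

## 2 Rooted subgraph counts and Jacobians

Fix $0<\delta\le1/2$. Throughout, $G_n$ is a random graph on $[n]$ with independent edge indicators $Y_{uv}$, whose means are arbitrary subject to
$$
\delta\le p_{uv}\le1-\delta .
$$
"With high probability" means with probability tending to one, uniformly in $(p_{uv})$. By conditioning on the labels, this covers all graphons with values in $[\delta,1-\delta]$, under any scheme of vertex labels. It also covers an arbitrary fixed graph in which each pair is flipped with probability $\delta$.

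The following two lemmas are proved in Section 6.

**Lemma 2.1.** *Let $\varepsilon>0$. With high probability, the vectors $t^\bullet_F(G_n)\in\mathbb R^n$ of connected rooted graphs $F$ have the following properties.*

*(a) Those with at most $(1+\varepsilon)\sqrt{2\log_2n}$ vertices span $\mathbb R^n$.*

*(b) Those with at most $(1+\varepsilon)\log n/\log\log n$ edges span $\mathbb R^n$.*

*(c) Those with at most $(\log\log n)^2$ edges separate the points of $[n]$.*

Formula (1.1) defines a polynomial on the space $E_q$ of all pairs $(a,P)$ with $a\in\mathbb R^q$ and $P$ real and symmetric. Let $\tau_k$ be the vector of these polynomials over all graphs with at most $k$ vertices, isolated vertices being allowed.

**Lemma 2.2.** *For large $q$ there is $k=2\sqrt{\log_2q}+O((\log\log q)^2)$ such that the differential of $\tau_k$ is injective at some point of $E_q$.*

## 3 Main results

For a graph $G$ on $[n]$, let $D^*(G)$ be the least $D$ with the following property: every graph on $[n]$ having the same counts of all graphs with at most $D$ edges is isomorphic to $G$. Define $k^*(G)$ in the same way, using graphs with at most $k$ vertices. Define $k^\bullet(G)$ using the counts, at each vertex, of all rooted graphs with at most $k$ vertices.

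**Theorem 3.1.** *With high probability,*
$$
D^*(G_n)=(2+o(1))\frac{\log n}{\log\log n},\qquad k^\bullet(G_n)=(\sqrt2+o(1))\sqrt{\log_2n},
$$
*and*
$$
(2-o(1))\sqrt{\log_2n}\le k^*(G_n)\le(2\sqrt2+o(1))\sqrt{\log_2n}.
$$
*The families that give the upper bounds on $D^*$ and $k^*$ also force $G_n$ among all graphons.*

**Theorem 3.2.** *There is a constant $C$ such that, for every $\varepsilon>0$ and all large $q$, the following hold for Lebesgue almost every $\theta\in\Theta_q$.*

*(i) The graphs with at most $(2+\varepsilon)\log q/\log\log q$ edges force and identify $\theta$. So do the graphs with at most $(2\sqrt2+\varepsilon)\sqrt{\log_2q}$ vertices.*

*(ii) The graphs with at most $2\sqrt{\log_2q}+C(\log\log q)^2$ vertices identify $\theta$.*

*(iii) Neither the graphs with at most $(2-\varepsilon)\log q/\log\log q$ edges, nor those with at most $2\sqrt{\log_2q}$ vertices, identify or force $\theta$.*

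**Remark 3.3.** We have not determined the constant for $k^*(G_n)$, nor the one for forcing by vertices. We expect the former to be $2$. Theorem 3.2(ii) is the analogue for real parameters, but its proof says nothing about $0$-$1$ matrices.

**Remark 3.4.** Both theorems fail without a typicality assumption. For $q$ disjoint cliques, a connected graph on $k$ vertices has density $\sum_ua_u^k$, so $q$ vertices are needed in general. For $\kappa(x,y)=\mathrm I[x+y>1]$, the graph $\mathbb G(n,\kappa)$ is uniform on the $2^{n-1}$ unlabelled threshold graphs. It has at most $2^{k-1}$ types of induced $k$-vertex subgraphs, and counting gives $k^*\ge(1-o(1))\log_2n$ with high probability.

## 4 Abstract reconstruction theorems

The first theorem is an abstract form of the arguments of Lovász and Sós (2008) and Grzesik, Král' and Pikhurko (2024). Applied to stars, it gives the bound $2q+1$ quoted above.

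**Theorem 4.1.** *Let $\theta\in\Theta_q$ have positive weights, and let $\mathcal A$ and $\mathcal B$ be families of rooted graphs. Assume that the $t^\bullet_F(\theta)$, $F\in\mathcal A$, span $\mathbb R^q$, and that the $t^\bullet_H(\theta)$, $H\in\mathcal B$, separate the points of $[q]$. Let $\mathcal C$ consist of the one-vertex graph and of all $F$, $F^+$ and $F\cdot H$ with $F\in\mathcal A$ and $H\in\mathcal B$. Then the four-cycle and the graphs $F\cdot F'$, $F,F'\in\mathcal C$, force and identify $\theta$.*

*Proof.* Let $\kappa'$ be a graphon with the same densities on this family, and let $T'$ be its operator. By (1.2), the map $t^\bullet_F(\theta)\mapsto t^\bullet_F(\kappa')$, $F\in\mathcal C$, preserves inner products. It therefore extends to a linear isometry $J:L_2([q],a)\to L_2([0,1])$, and $J1=1$. For $H\in\mathcal B$ and all $f$,
$$
J\bigl(t^\bullet_H(\theta)f\bigr)=t^\bullet_H(\kappa')\,Jf,\qquad JTf=T'Jf,
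$$
because both identities hold on the spanning set given by $\mathcal A$.

Every function on $[q]$ is a polynomial in the $t_H^\bullet(\theta)$, so $J$ is multiplicative. The images of the indicators of the $q$ points are thus the indicators of a partition $(A_u)$, and $A_u$ has measure $a_u$.

The range of $J$ is invariant under the self-adjoint operator $T'$, and on this range $T'$ is unitarily equivalent to $T$. The four-cycle gives $\operatorname{tr}T'^4=\operatorname{tr}T^4$, so $T'$ vanishes on the orthogonal complement of the range. Hence $\kappa'=P_{uv}$ almost everywhere on $A_u\times A_v$.

Suppose now that $\kappa'$ comes from $\theta'\in\Theta_q$. The indicator of $A_u$ is a polynomial in rooted densities, so $A_u$ is a union of blocks of $\theta'$. As there are only $q$ blocks, each $A_u$ is a single block, and $\theta'$ is a relabelling of $\theta$. ∎

The second theorem generates new identities by differentiating along vector fields, as in the observability theory of Hermann and Krener (1977).

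**Theorem 4.2.** *Assume that the differential of $\tau_k$ is injective at some point of $E_q$. Then the graphs with at most $k+2$ vertices identify almost every $\theta\in\Theta_q$.*

*Proof.* Let $Z$ be the set of $\theta\in E_q$ for which some $\theta'\in E_q$, not a relabelling of $\theta$, has $\tau_{k+2}(\theta')=\tau_{k+2}(\theta)$. This set is semialgebraic and invariant under rescaling of $a$. It therefore suffices to show that $Z$ is null in $E_q$, and we suppose that it is not.

A semialgebraic set of positive measure has non-empty interior. Semialgebraic sets admit semialgebraic choice functions, and such functions are $C^1$ on a dense open subset (van den Dries, 1998, Chapters 3, 6 and 7). We obtain an open set $U$ and a semialgebraic $C^1$ map $\sigma:U\to E_q$ such that $\tau_{k+2}\circ\sigma=\tau_{k+2}$ and $\sigma(\theta)$ is never a relabelling of $\theta$.

By shrinking $U$, we may avoid the zeros of finitely many non-zero polynomials. In particular we may assume that, on $U$, the differential $d\tau_k$ is injective, the $a_u$ and their sum are non-zero, and the degrees $d_u=(Pa)_u$ are distinct. Call a polynomial $f$ *invariant* if $f\circ\sigma=f$ on $U$.

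Define two vector fields on $E_q$ by
$$
Xa_u=a_ud_u,\quad XP_{uv}=0,\qquad\qquad X'a_u=0,\quad X'P_{uv}=d_u^2+d_v^2 .
$$
In (1.1), $X$ attaches a leaf to a vertex, and $X'$ deletes an edge and attaches two leaves to one of its ends. Hence, for $V\in\{X,X'\}$, the coordinates of $V\tau_k$ are linear combinations of those of $\tau_{k+2}$, and so they are invariant.

The chain rule gives $d\tau_k(\sigma\theta)\,d\sigma(\theta)=d\tau_k(\theta)$. Thus $d\sigma(\theta)$ is invertible and $d\tau_k(\sigma\theta)$ is injective. Moreover,
$$
d\tau_k(\sigma\theta)\bigl[d\sigma(\theta)V(\theta)\bigr]=(V\tau_k)(\theta)=(V\tau_k)(\sigma\theta)=d\tau_k(\sigma\theta)\bigl[V(\sigma\theta)\bigr],
$$
so that $d\sigma(\theta)V(\theta)=V(\sigma\theta)$. It follows that *$Xf$ and $X'f$ are invariant whenever $f$ is.*

Let $\mu_r=\sum_ua_ud_u^r$. The polynomials $\mu_0,\mu_1,\mu_2$ are coordinates of $\tau_3$, and
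$$
X'\mu_r=r(\mu_0\mu_{r+1}+\mu_2\mu_{r-1}).
$$
By induction, all $\mu_r$ are invariant. So $\theta$ and $\sigma(\theta)$ have the same pairs $(a_u,d_u)$, up to a permutation. One permutation works on an open subset of $U$. After passing to this subset and composing $\sigma$ with the permutation, every $a_u$ and $d_u$ is invariant.

The vectors $X^ra$ and $X^rd=P\,X^ra$ are then invariant for all $r$. For diagonal $P$ we have $X^ra_u=r!\,a_ud_u^r$, so $\det(a,Xa,\dots,X^{q-1}a)$ is a non-zero polynomial. Wherever it does not vanish, $\theta$ and $\sigma(\theta)$ have the same matrix $P$. Hence $\sigma(\theta)=\theta$ there, which is a contradiction. ∎

## 5 Proof of Theorems 3.1 and 3.2

*Proof of Theorem 3.1.* Apply Theorem 4.1 to $G_n$, with $\mathcal A$ from Lemma 2.1(a) or (b) and $\mathcal B$ from Lemma 2.1(c). The resulting graphs have at most
$$
2(1+\varepsilon)\sqrt{2\log_2n}+O((\log\log n)^2)\ \text{ vertices}
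$$
in the first case, and at most
$$
2(1+\varepsilon)\frac{\log n}{\log\log n}+O((\log\log n)^2)\ \text{ edges}
$$
in the second. By Section 1.2, this proves the forcing statement and the upper bounds on $k^*$ and $D^*$.

For $k^\bullet$, take $\mathcal A$ from Lemma 2.1(a). Suppose that a graph $G'$ on $[n]$ has the same vectors $t_F^\bullet$ and $t^\bullet_{F^+}$ as $G_n$ for all $F\in\mathcal A$. By (1.2), the two adjacency operators agree on a spanning set, so $G'=G_n$.

For the lower bounds, note that each isomorphism class has probability at most $n!\,(1-\delta)^{\binom n2}$. Lower any of the three claimed lower bounds by a factor $1-\varepsilon$. By (1.3), the corresponding list of counts has length at most $n^{2-c}$ for some $c>0$, and each entry is at most $n^{O(\log n)}$. The list thus takes $e^{o(n^2)}$ values, and each value determines at most one isomorphism class. The total probability of the determined classes tends to zero. ∎

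*Proof of Theorem 3.2.* (i) By Lemma 2.1 with $n=q$, there is a point of $\Theta_q$ at which the families in parts (a) and (b) of that lemma span $\mathbb R^q$. Spanning means that some minor, which is a polynomial in $\theta$, does not vanish. Both families therefore span for almost every $\theta$. Almost every $\theta$ also has positive weights and distinct degrees. Now apply Theorem 4.1, with $\mathcal B$ consisting of the rooted edge.

(ii) Combine Lemma 2.2 and Theorem 4.2. The proof of Lemma 2.2 uses part (i), but not part (ii).

(iii) In both cases there are fewer than $\binom q2$ different densities. For edges this follows from (1.3). For $k=\lfloor2\sqrt{\log_2q}\rfloor$ vertices, there are at most $2^{\binom k2}\le q^22^{-k/2}$ of them. The polynomial map formed by these densities has locally constant rank outside a null set, and this rank is less than $\dim\Theta_q$. Almost every $\theta$ thus lies on a curve along which the densities are constant. Only finitely many points of the curve are relabellings of $\theta$. By Section 1.1, the other points differ from $\theta$ in the density of some graph. ∎

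## 6 Proof of Lemmas 2.1 and 2.2

### 6.1 Estimates on parities

Kolaitis and Kopparty (2013) proved that counts of fixed subgraphs are equidistributed modulo $2$, using the method of Babai, Nisan and Szegedy (1992). We start from the same inequality. However, we need growing subgraphs, and bounds strong enough for a union bound over all of $\mathbb F_2^n$.

**Lemma 6.1.** *Let $R$ be a multilinear polynomial over $\mathbb F_2$ of degree at most $\ell$ in the edge indicators, and let $E_1,\dots,E_\ell$ be disjoint sets of pairs. Let $Q$ be the sum of those monomials of $R$ that contain a variable from every $E_i$. Then*
$$
\bigl|\mathbb E(-1)^{R(Y)}\bigr|^{2^\ell}\le\mathbb E(-1)^{Q(\eta)},
$$
*where the $\eta_e$ are independent Bernoulli variables with mean $\delta$.*

*Proof.* Since $\delta\le p_e\le1-\delta$, we can generate $Y_e$ as follows. With probability $2\delta$, the pair $e$ is *live* and $Y_e$ is a fair coin. Otherwise, $Y_e$ is a suitably biased coin. Let $y_i$ be the vector of live variables in $E_i$. Condition on the set of live pairs and on all variables outside $y_1,\dots,y_\ell$.

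Applying the Cauchy–Schwarz inequality once for each $i$ gives
$$
\bigl|\mathbb E(-1)^{R}\bigr|^{2^\ell}\le\mathbb E\prod_{\omega\in\{0,1\}^\ell}(-1)^{R(y_1^{\omega_1},\dots,y_\ell^{\omega_\ell})},
$$
where $y_i^0$ and $y_i^1$ are independent copies of $y_i$. A monomial that misses some $y_i$ cancels in this product. Any other monomial consists of exactly one variable from each $y_i$, and it contributes $\prod_e(y_e^0+y_e^1)$ to the exponent.

The exponent is thus $Q(\eta)$, where $\eta_e=y_e^0+y_e^1$ for live $e$ and $\eta_e=0$ otherwise. Unconditionally, the $\eta_e$ are independent with mean $\delta$. Jensen's inequality removes the conditioning. ∎

For $j\ge4$, consider the graphs on $[j]$ that contain all pairs $\{i,i+1\}$, no pair $\{i,i+2\}$, and exactly $m$ of the other $\binom{j-2}2$ pairs. They are connected, and none of their vertices is adjacent to all others. Let $\mathcal F$ contain one such graph of each isomorphism type, so that
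$$
|\mathcal F|\ge\frac1{j!}\binom{\binom{j-2}2}{m}. \tag{6.1}
$$
Let $\hat F$ be obtained from $F$ by adding a root $0$ adjacent to all of $[j]$. It has $\ell=m+2j-1$ edges. Let $\Phi$ be the $n\times|\mathcal F|$ matrix over $\mathbb F_2$ with entries $N^\bullet_{\hat F}(v)$, computed in $G_n$. Write $|c|$ for the size of the support of a vector $c$.

**Lemma 6.2.** *Assume $j=o(\log n)$ and $2^\ell\le n^{2/3}$. For large $n$, and all non-zero $c\in\mathbb F_2^n$ and $\lambda\in\mathbb F_2^{\mathcal F}$,*
$$
\bigl|\mathbb E(-1)^{c^t\Phi\lambda}\bigr|\le\exp\bigl(-|c|\,n^{1/13}\bigr).
$$

*Proof.* Let $R=c^t\Phi\lambda$, and fix $F$ with $\lambda_F=1$. For $i\in[j]$, let $r_i\in[1,j]$ be the number of neighbours of $i$ in $\hat F$ that are smaller than $i$. Put $n_i=\lfloor\delta^{-r_i}\rfloor$.

*Step 1: a packing.* We use the construction of Behrend (1946) and Ruzsa and Szemerédi (1978). Let $b$ be the largest integer with $j\,((j+1)b)^8\delta^{-j}\le n/2$, so that $b^8=n^{1-o(1)}$. By the pigeonhole principle, some sphere about the origin contains a set $S\subset[b]^8$ with $|S|\ge b^6/8$.

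Choose a subset $V_0$ of the support of $c$ of size $\min(|c|,b^8)$, and identify it with a subset of $[b]^8$. For $i\in[j]$ and $z\in[(j+1)b]^8$, choose disjoint sets $C(i,z)\subset[n]\setminus V_0$ of size $n_i$. Put $C(0,v)=\{v\}$ for $v\in V_0$. We say that the vertices of $C(i,z)$ are at *level* $i$.

For $v\in V_0$ and $s\in S$, the *cell* $(v,s)$ consists of all pairs between $C(i,v+is)$ and $C(i',v+i's)$, where $ii'$ ranges over the edges of $\hat F$. Any such pair determines $s$ and $v$, so the cells are disjoint. Their number is
$$
M=|V_0||S|\ge|c|\,n^{3/4-o(1)}.
$$
For an edge $ii'$ of $\hat F$, let $E_{ii'}$ be the set of pairs between levels $i$ and $i'$ that lie in some cell. We apply Lemma 6.1 to these $\ell$ sets.

*Step 2: the surviving monomials.* Every monomial of $R$ has $\ell$ edges and $j+1$ vertices. If it meets every $E_{ii'}$, then it has exactly one vertex at each level. Its vertices are then $v\in V_0$ and $x_i\in C(i,v+is_i)$, with $s_i\in S$.

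For an edge $ii'$ of $F$ with $i<i'$, the condition $x_ix_{i'}\in E_{ii'}$ gives
$$
i's_{i'}=is_i+(i'-i)s\qquad\text{for some }s\in S.
$$
A point of a sphere is not a proper convex combination of two distinct points of it, so $s_i=s_{i'}$. Since $F$ is connected, all $s_i$ coincide. The monomial is therefore a copy of $\hat F$ inside one cell, with vertex $i$ at level $i$. We call such copies *canonical*.

Conversely, every canonical copy has coefficient $c_v\lambda_F=1$ in $R$. Indeed, its root is its only vertex adjacent to all others, and the members of $\mathcal F$ are pairwise non-isomorphic.

Hence $Q(\eta)$ is a sum of $M$ independent copies of a variable $K$, the number of canonical copies in one cell whose pairs are present independently with probability $\delta$.

*Step 3: the parity of $K$.* Expose a cell level by level. Suppose that there is exactly one partial canonical copy on levels $0,\dots,i-1$. Each of the $n_i$ vertices at level $i$ extends it independently with probability $\beta=\delta^{r_i}\le1/2$. Exactly one of them does so with probability
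$$
n_i\beta(1-\beta)^{n_i-1}\ge\tfrac12e^{-1}>\tfrac16 .
$$
Thus $\mathbb P[K=1]\ge6^{-j}$. From level $1$ alone, $\mathbb P[K=0]\ge(1-\delta)^{1/\delta}\ge1/4$. It follows that $|\mathbb E(-1)^K|\le1-6^{-j}$, and Lemma 6.1 yields
$$
\bigl|\mathbb E(-1)^R\bigr|\le\exp\bigl(-6^{-j}2^{-\ell}M\bigr)\le\exp\bigl(-|c|\,n^{1/12-o(1)}\bigr).\qquad∎
$$

### 6.2 Proof of Lemma 2.1

Under the assumptions of Lemma 6.2, every $c\ne0$ satisfies
$$
\mathbb P[c^t\Phi=0]=2^{-|\mathcal F|}\sum_\lambda\mathbb E(-1)^{c^t\Phi\lambda}\le2^{-|\mathcal F|}+e^{-|c|n^{1/13}}. \tag{6.2}
$$
If $|\mathcal F|\ge2n$, the sum of (6.2) over all $c\neq0$ is at most
$$
2^{-n}+\bigl(1+e^{-n^{1/13}}\bigr)^n-1\to0.
$$
With high probability, $\Phi$ then has rank $n$ over $\mathbb F_2$, so the integer vectors $N^\bullet_{\hat F}$ span $\mathbb R^n$. If $|\mathcal F|\ge3\log_2n$, summing (6.2) over $|c|=2$ shows that the rows of $\Phi$ are distinct with high probability.

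By Section 1.2, both properties pass to the rooted densities of connected graphs with at most $j+1$ vertices and $\ell$ edges. It remains to choose $j$ and $m$. We may assume $\varepsilon\le1/5$.

(a) Take $j=\lceil(1+\varepsilon/2)\sqrt{2\log_2n}\,\rceil$ and $m=\lfloor\frac12\binom{j-2}2\rfloor$. By (6.1), $\log_2|\mathcal F|\ge(1-o(1))j^2/2$, so $|\mathcal F|\ge2n$. Also $\ell=(1+o(1))j^2/4\le\frac23\log_2n$.

(b) Take $m=\lceil(1+\varepsilon/2)\log n/\log\log n\rceil$ and $j=\lceil m/\log m\rceil$. Then $\ell=(1+o(1))m$, and (6.1) gives
$$
|\mathcal F|\ge\frac1{j!}\Bigl(\frac m{3\log^2m}\Bigr)^m=n^{1+\varepsilon/2-o(1)}.
$$

(c) Take $j=\lceil\log\log n\rceil$ and $m=\lfloor\frac12\binom{j-2}2\rfloor$. Then $\ell\le(\log\log n)^2$ and $|\mathcal F|\ge3\log_2n$. ∎

### 6.3 Proof of Lemma 2.2

We construct a point $\theta^*\in E_q$ at which a few of the blocks serve as addresses for all the others. Put
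$$
h=\lceil\sqrt{\log_2q}\,\rceil+2,\qquad m=2h,\qquad s=1+\lceil\log_2(m+1)\rceil .
$$
Split $[q]$ into sets $B_1,\dots,B_m$ with $|B_i|=2^{i-1}$, single blocks $f_0,\dots,f_s$, and a remainder $L$. This is possible because $2^m=q^{o(1)}$. Let $B=\bigcup_iB_i$. We call $B_1,\dots,B_m,L$ the *classes* and $f_0,\dots,f_s$ the *frame*. All weights outside $B$ equal $1$, and $P=0$ on $L\times L$.

*Step 1: the remaining parameters.* Choose positive weights on $B$, and the entries of $P$ on $B\times B$, with the following two properties.

(B1) The differential of $\tau_m$, for models with block set $B$, is injective.

(B2) The functions $x\mapsto\prod_{ii'\in E(F)}P_{x_ix_{i'}}$, where $F$ ranges over the graphs on $[m]$, form a basis of the functions on $B_1\times\dots\times B_m$.

Both properties hold almost everywhere. For (B1), note that $3\sqrt{\log_2|B|}\le m$. By Theorem 3.2(i) and homogeneity in $a$, almost every model on $B$ with positive weights and entries in $(0,1)$ is isolated in its fibre of $\tau_m$. The constant rank theorem then gives (B1).

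For (B2), it is enough to give one example, and we use the universal graph of Moon (1965). Identify $B_{i'}$ with $\{0,1\}^{i'-1}$, and for $i<i'$ let $P_{x_ix_{i'}}$ be the $i$th bit of $x_{i'}$. Tuples $x$ then correspond bijectively to graphs $\Gamma_x$ on $[m]$. The functions in (B2) become $\mathrm I[F\subseteq\Gamma_x]$, which form a triangular system.

Next, write $y_u=(P_{ub})_{b\in B}$ for $u\in L$. Let $I$ be the set of odd indices or the set of even indices in $[m]$, with any one index removed. The monomials $\prod_{i\in I}y(b_i)$, $b_i\in B_i$, are linearly independent, and there are at least $2^{(h-1)(h-2)}\ge q$ of them. A generic choice of the values $y_u^*$ therefore ensures the following.

(L) For every such $I$ and every $u\in L$, some linear combination $g$ of these monomials satisfies $g(y^*_v)=\mathrm I[v=u]$ for all $v\in L$.

Finally, give the $m+1$ classes distinct codewords in $\{0,1\}^s$, all beginning with $1$. For $1\le i\le s$, let $P_{f_iv}$ be the $i$th bit of the codeword of the class of $v$, and let $P_{f_iv}=0$ for $v\in\{f_1,\dots,f_s\}$. Put $P_{f_0f_1}=0$. Then $w=d_{f_1}$ is positive.

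The entries $P_{f_0v}$, $v\ne f_1$, are still free. Choosing $P_{f_0f_0}$ last, we use them to arrange that
$$
d_v=0\quad(v\in B\cup L),\qquad d_{f_i}=iw\quad(1\le i\le s),\qquad d_{f_0}=-w.
$$
This defines $\theta^*$.

*Step 2: restricted sums.* Write $g\doteq g'$ if two polynomials on $E_q$ have the same value and the same differential at $\theta^*$. This relation respects sums and products.

At $\theta^*$ the degrees take $s+2$ values. Hermite interpolation gives polynomials $\chi_0,\dots,\chi_s$ of degree at most $2s+3$ such that $\chi_i(d_v)\doteq\mathrm I[v=f_i]$ for all $v$. Powers of $d_v$ are produced by attaching leaves. Hence, by taking linear combinations of graphs, we can *pin* a vertex to $f_i$, to first order, at the cost of $2s+3$ leaves.

Now add three vertices pinned to each of $f_1,\dots,f_s$. Let $\rho(p)=3p^2-2p^3$, which fixes $0$ and $1$ and has derivative zero at both points. For any class, form the product over $1\le i\le s$ of $\rho(P_{f_iv})$ or $1-\rho(P_{f_iv})$, according to whether the $i$th bit of its codeword is $1$ or $0$. This product is $\doteq$ the indicator that $v$ belongs to the class. For $v$ in the frame this holds because the first factor is $\doteq0$.

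The product is a linear combination of products of *simple* edges from $v$ to the $3s$ pinned vertices. The same pinned vertices can therefore be used for any number of vertices $v$ at once.

A *restricted sum* is a sum (1.1), for a graph with at most $m+2$ vertices, in which each $x_i$ is confined to a prescribed class or, for at most two vertices, to a prescribed frame block. We have shown that every restricted sum, multiplied by $\prod_{i=1}^sa_{f_i}^3$, is $\doteq$ a linear combination of the coordinates of $\tau_k$, where
$$
k=m+2+(3s+2)(2s+4)=2\sqrt{\log_2q}+O((\log\log q)^2).
$$

*Step 3: the kernel.* Take a vector in the kernel of $d\tau_k(\theta^*)$, and denote derivatives in its direction by a dot. Since $\sum_va_v\chi_i(d_v)\doteq a_{f_i}$, we have $\dot a_{f_i}=0$ for all $i$. By Step 2, every restricted sum then has derivative zero. Confining all vertices to $B$ and using (B1) shows that $\dot a=0$ on $B$ and $\dot P=0$ on $B\times B$.

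Fix $b\in B_1\times\dots\times B_m$. By (B2), we can combine graphs on $[m]$, with vertex $i$ confined to $B_i$, so that the total weight of a tuple $x$ at $\theta^*$ is $\mathrm I[x=b]$. These weights involve only parameters on $B$, so their derivatives vanish. We may therefore treat the $m$ vertices as fixed at $b$, and attach up to two further vertices to them.

Consequently, all of the following have derivative zero:
$$
\sum_{u\in L}a_u\,g(y_u),\qquad \sum_{u,v\in L}a_ua_vP_{uv}\,g_1(y_u)\,g_2(y_v), \tag{6.3}
$$
$$
\sum_{u\in L}a_uP_{fu}\,g(y_u),\qquad P_{fb}\quad(b\in B),\qquad P_{ff'}. \tag{6.4}
$$
Here $f$ and $f'$ are frame blocks. The polynomials $g,g_1,g_2$ are arbitrary, except that each monomial contains at most one variable from each $B_i$, that $g_1$ uses only odd $i$, and that $g_2$ uses only even $i$.

Fix $u\in L$ and $b\in B_i$. By (L), choose $g_1$ and $g_2$, neither involving $B_i$, that equal $1$ at $y_u^*$ and $0$ at all other $y^*_v$. In the first sum of (6.3), take
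$$
g(y)=g_1(y)\,g_2(y)\,\bigl(y(b)-y_u^*(b)\bigr).
$$
The terms with $v\ne u$ vanish to second order, so the derivative of the sum is $\dot P_{ub}$. Hence $\dot P=0$ on $L\times B$. Taking $g=g_1$ now gives $\dot a_u=0$.

With $g_1$ and $g_2$ chosen by (L) to single out any $u$ and $v$, the second sum of (6.3) gives $\dot P=0$ on $L\times L$. In the same way, (6.4) shows that all entries of $\dot P$ involving the frame vanish. The kernel is therefore trivial. ∎
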